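\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*)}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\diET}{\mathrm{diET}}
\newcommand{\dicET}{\mathrm{dicET}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rev}[1]{#1^{\mathsf{r}}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Problem.} \textsc{#1}\\[2pt]\textbf{Given:} #2\\\textbf{Decide:} #3}}\medskip}

\title{How Fast is String Reconstruction using de Bruijn Graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

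\begin{document}
\maketitle

\begin{abstract}
The strings with a given collection of length-$k$ substrings correspond to the Eulerian trails of a de Bruijn graph of order $k$. Suppose that each of the $m$ edges comes with an interval of at most $w$ positions at which the trail may use it. Bals et al.~[ESA 2025] find such a trail in $\Oh(mw\cdot 2^{w(\log w+1)/(k-1)})$ time over a constant alphabet. For a fixed \emph{relative width} $\rho=\lceil w/(k-1)\rceil$, this is a polynomial whose degree grows with $\rho$.

We give an $\Oh((m+w^2)\cdot\rho^{0.8\rho})$-time algorithm for simple de Bruijn graphs over any alphabet. The problem is therefore fixed-parameter tractable in $\rho$ alone. The algorithm also finds and counts min-cost trails. Its exponent is optimal up to a constant factor: under the Exponential Time Hypothesis, neither time $2^{o(\rho\log\rho)}m^{\Oh(1)}$ nor time $2^{o(w)}m^{\Oh(1)}$ is possible, even over a binary alphabet.

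We then allow every edge up to $\mu$ parallel copies. For all $k$ and $\mu$, we prove upper and lower bounds whose exponents are both of order
\[
\rho\cdot\min\{k,\ \log(\rho+\min(\mu,k))\}.
\]
With unbounded multiplicities, the problem is $\mathsf{W}[1]$-hard in $\rho$. If parallel edges may also have different costs, the min-cost version is $\mathsf{NP}$-hard for constant $\rho$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{genome assembly}, a long string has to be recovered from its short substrings. A standard model for this task is the \emph{de Bruijn graph} (dBG) of order $k$~\cite{PTW}. Every observed string of length $k$ (a \emph{$k$-mer}) becomes an edge from its prefix of length $k-1$ to its suffix of length $k-1$. A $k$-mer observed several times gives parallel edges. The strings consistent with the observations are then spelled by the Eulerian trails. In data privacy, the same model is used with the opposite aim: a string is considered protected if its dBG admits many reconstructions~\cite{Privacy}.

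In both applications, one may know roughly where each $k$-mer lies. Hannenhalli et al.~\cite{HFLSP} modeled such knowledge by giving each edge an interval of allowed positions in the trail. They proved that the resulting problem, $\diET$, is $\mathsf{NP}$-complete. It remains so on dBGs over four letters~\cite{BPSS} and over two letters~\cite{BKPSV}.

Let $m$ be the number of edges and let $w$ be the length of a longest interval. Ben-Dor et al.~\cite{BPSS} solved the problem in $\Oh(m\cdot w^{1.5}4^w)$ time; see also Bumpus and Meeks~\cite{BM}. The best bound we know of for dBGs is the main result of Bals, van Krieken, Pissis, Stougie, and Verbeek.

\begin{theorem}[\cite{BKPSV}]\label{thm:old}
On a dBG of order $k$ over an alphabet $\Sigma$ of constant size, $\diET$ can be solved in $\Oh(m\cdot\lambda^{w/(k-1)+1})$ time, where $\lambda=\min(|\Sigma|^{k-1},2w-1)$.
\end{theorem}

We call $\rho=\lceil w/(k-1)\rceil$ the \emph{relative width}. Theorem~\ref{thm:old} is proved for simple dBGs, with an extension to multigraphs sketched in an appendix. In a simple dBG we have $w\le m\le|\Sigma|^k$, so $\lambda=\Theta(w)$. The theorem thus places the problem in $\mathsf{XP}$ for the parameter $\rho$, and it leads to the following question.
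\begin{center}
\emph{Is $\diET$ on dBGs fixed-parameter tractable in $\rho$, and what is the right exponent?}
\end{center}

Our main algorithm replaces the base $\Theta(w)$ by $\rho^{0.8}$ and removes the restriction on the alphabet.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
On a simple dBG of order $k\ge2$ over any alphabet, $\diET$ can be solved in $\Oh((m+w^2)\cdot\rho^{0.8\rho})$ time. The term $w^2$ can be dropped if $m\ge 2w$.
\end{restatable}

For $w=\Oh(k)$ and $m\ge2w$, the time is linear. At the other extreme, where $k=\Theta(\log w)$ and $\rho$ is close to $w$, the exponent is still smaller than that of Theorem~\ref{thm:old} by a constant factor. The same bound holds for finding and counting min-cost trails (Corollary~\ref{cor:count}).

To cover multigraphs, let $\mu$ be the largest number of edges with the same $k$-mer, and put
\[
\Phi=\Phi(\rho,k,\mu)=\rho\cdot\min\{k,\ \log(\rho+\min(\mu,k))\}.
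\]

\begin{restatable}{theorem}{thmMulti}\label{thm:multi}
On a de Bruijn multigraph of order $k\ge 2$ and multiplicity $\mu$ over any alphabet, $\diET$ can be solved in $m\cdot w^{\Oh(1)}\cdot2^{\Oh(\Phi)}$ time.
\end{restatable}

We match these exponents by a reduction in which $\rho$, $k$, and $\mu$ can all be prescribed.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
There is a constant $C$ with the following property. Let $G_0$ be an $n$-node graph, and let $\rho\ge C$, $k\ge2$, and $\mu\ge1$ be integers with $\Phi(\rho,k,\mu)\ge Cn$. In time polynomial in $\rho$ and $k$, we can construct a $\diET$ instance that has a solution if and only if $G_0$ is $4$-colorable. Its graph is a dBG of order $k$ and multiplicity at most $\mu$, and its relative width is at most $\rho$. If $k\ge C\log\rho$, the alphabet is binary.
\end{restatable}

Under the Exponential Time Hypothesis (ETH), the right exponent is therefore $\Theta(\Phi)$. We single out the following cases.

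\begin{restatable}{corollary}{corLower}\label{cor:lower}
Over a binary alphabet, the following hold.
\begin{enumerate}
\item Assuming ETH, $\diET$ on simple dBGs can be solved neither in $2^{o(\rho\log\rho)}m^{\Oh(1)}$ time nor in $2^{o(w)}m^{\Oh(1)}$ time.
\item On de Bruijn multigraphs, $\diET$ is $\mathsf{W}[1]$-hard in $\rho$. Assuming ETH, it cannot be solved in $f(\rho)\,m^{o(\rho)}$ time for any computable $f$.
\end{enumerate}
\end{restatable}

Bals et al.\ note that their treatment of multigraphs does not cover parallel edges with different costs. We show that this case is $\mathsf{NP}$-hard already for $\rho\le17$ (Proposition~\ref{prop:costs}).

Our bounds determine the exponent only up to a constant factor, and we do not claim that $0.8$ is best possible. The constant hidden in Theorem~\ref{thm:main} is absolute but very large.

\subparagraph{Overview of Hardness Techniques.}
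A dBG can contain a butterfly network with $q$ inputs. If the trail crosses it $q$ times now and $q$ times later, then the edges left over from the first crossings dictate the later ones. This stores $\Theta(q\log q)$ bits with intervals of length $\Oh(qk)$. We pass a coloring from butterfly to butterfly and test one constraint at a time. In a multigraph, we can also store a number as the count of unused copies of a short cycle.

\subparagraph{Overview of Algorithmic Techniques.}
We run the dynamic program of~\cite{BPSS,BM} over sets of used edges and show that few sets are reachable. In a \textsf{YES}-instance, the edges available at one time step are $k$-mers of a single string of length less than $2w+k$. The dBG of this string branches only $\Oh(\rho\log 2\rho)$ times, and it splits into $\Oh(\rho)$ trees that are nearly induced. A reachable set is a $0/1$ flow in this graph. We count these flows by applying Shearer's inequality~\cite{CGFS} to the trees.

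\subparagraph{Other Related Work.}
Our bound on branching (Lemma~\ref{lem:entropy}) is an entropy version of the charging argument that Kempa and Kociumaka~\cite{KK} use for irreducible LCP values, following K\"arkk\"ainen et al.~\cite{KKP}. In particular, the use of aperiodic substrings to shrink the logarithm appears in~\cite{KK}. Our count of flows is related to Schrijver's upper bound on Eulerian orientations~\cite{Schrijver}. Butterflies and their relation to dBGs are classical in network routing~\cite{Leighton}. Lokshtanov et al.~\cite{LMS} developed ETH lower bounds of the form $2^{\Omega(q\log q)}$, including one for disjoint paths. Without intervals, Eulerian trails can be enumerated in optimal time~\cite{BPT}.

\subparagraph{Paper Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:fpt} proves Theorem~\ref{thm:main}; these two sections can be read independently. Section~\ref{sec:count} treats costs and counting, and Section~\ref{sec:multi} gives the algorithm for multigraphs.

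\section{Preliminaries}\label{sec:prelim}

Intervals consist of integers, $[b]=[1,b]$, and logarithms are binary. Throughout, $K=k-1\ge1$, so $w\le\rho K$. In a dBG $G=(V,E)$ of order $k$, the nodes are distinct strings of length $K$. Each edge has a \emph{label} of length $k$ that starts with its tail and ends with its head. There are no isolated nodes. Edges with the same label are \emph{copies} of each other, and $G$ is \emph{simple} if all labels differ. A walk with $N$ edges spells a string of length $N+K$.

\problembox{Eulerian Trails with Intervals ($\diET$)}{A directed graph with $m$ edges and an interval $c(e)\subseteq[m]$ for each edge $e$.}{Does some Eulerian trail $e_1\dots e_m$ satisfy $t\in c(e_t)$ for every $t\in[m]$?}

We call such a trail a \emph{solution} and its positions \emph{time steps}. We assume that no interval is empty. The \emph{width} is $w=\max_e|c(e)|$. An edge $e$ is \emph{available} at the time steps in $c(e)$. We write $E(t)$ for the set of edges available at $t$, and $E(I)=\bigcup_{t\in I}E(t)$. In the version with costs, $\dicET$, using $e$ at time $t\in c(e)$ costs an integer $c(e,t)$, and we seek a solution of minimum total cost. We work in the word RAM model. Looking up a cost, and arithmetic on costs and counts, take one step.

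The next observation underlies the bounds on $|E(t)|$ in~\cite{BPSS,BKPSV}. We will use that the edges lie on one trail.

\begin{lemma}\label{lem:window}
If $e_1\dots e_m$ is a solution, then $E([a,b])\subseteq\{e_i: a-w<i<b+w\}$. Hence $E([a,b])$ is contained in a trail with at most $b-a+2w-1$ edges.
\end{lemma}
\begin{proof}
If $e_i$ is available at $t$, then $i,t\in c(e_i)$, so $|i-t|<w$.
\end{proof}

We use two standard hardness results. First, ETH rules out a $2^{o(n)}$-time algorithm for $3$-coloring $n$-node graphs~\cite{IPZ}, and hence for $4$-coloring. Second, finding a clique of size $h$ in a $D$-node graph is $\mathsf{W}[1]$-hard in $h$, and ETH rules out time $f(h)D^{o(h)}$ for every computable $f$~\cite{CHKX,Book}.

\section{Tight Lower Bounds}\label{sec:hard}

This section proves Theorem~\ref{thm:lower}. We first identify a class of graphs that can be labeled as dBGs, so that the reductions need not mention strings.

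\subsection{Circuits}

The \emph{butterfly} $B_d$ of dimension $d\ge0$ has a node $(a,b)$ for every pair of binary strings with $|a|+|b|=d$. For every pair with $|a|+|b|=d-1$, it has the four edges
\[
(xa,b)\to(a,by),\qquad x,y\in\{0,1\},
\]
which form the \emph{switch} $\langle a,b\rangle$. Such an edge is \emph{straight} if $x=y$ and \emph{crossed} otherwise. We call $(a,\varepsilon)$ \emph{input} $a$ and $(\varepsilon,b)$ \emph{output} $b$. The unique path $P(a,b)$ from input $a$ to output $b$ visits the nodes $(a[j+1\dd d],b[1\dd j])$ for $j\in[0,d]$. The one-node butterfly $B_0$ is a \emph{junction}. A \emph{ring} is a directed cycle with one designated node, which is both its input and its output.

\begin{definition}
A \emph{circuit} consists of disjoint butterflies and rings, called \emph{gadgets}, and of \emph{wires}. A wire leads from an output to an input through at least $2K$ edges, and its interior nodes belong to nothing else. Every gadget meets a wire. At most two wires enter each input of a butterfly, and at most two leave each output. Exactly one wire enters each ring, and exactly one leaves it.
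\end{definition}

\begin{lemma}\label{lem:embed}
In each of the following cases, a circuit can be labeled in polynomial time as a simple dBG of order $k$.
\begin{enumerate}
\item For some integer $\beta\ge1$, it has at most $2^\beta$ edges, all rings have length $p=4\beta+8$, and $K\ge2p$. In this case the alphabet is binary.
\item It has no rings, and its butterflies have dimension at most $\max(2,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A circuit has no parallel edges. It thus suffices to give the nodes distinct labels of length $K$ that overlap correctly along the edges.

(1) Let $\theta=p/2=2\beta+4$, so $K\ge4\theta$. A \emph{tag} is a string $0\,1^{\beta+1}\,0\,z\,0$ with $z\in\{0,1\}^\beta$; it has length $\theta$. A \emph{filler} consists of at least two tags, each used nowhere else, separated by runs of between $0$ and $\theta$ zeros. Fillers of every length at least $2\theta$ exist. Since $B_d$ has $d2^{d+1}$ edges, every butterfly has dimension $d<\beta$. We label the circuit as follows.
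\begin{itemize}
\item A butterfly of dimension $d$ receives a filler $X$ of length $K-d$. Its node $(a,b)$ is labeled $aXb$.
\item A ring receives a new tag $\tau$. Its nodes are labeled by the $p$ substrings of length $K$ of the periodic string $\cdots\tau0^\theta\tau0^\theta\cdots$. The designated node gets one that cuts no tag. This is possible because $K=\theta+jp+i+i'$ for some $j\ge0$ and $i,i'\in[0,\theta]$.
\item A wire of length $\Lambda$ from label $u$ to label $v$ spells $u\,y\,Z\,x\,v$, where $Z$ is a filler of length $\Lambda-K-2$ and $x,y$ are bits. Two wires leaving the same node get different bits $y$, and two wires entering the same node get different bits $x$. Next to a ring, the bit is chosen to violate the period.
\end{itemize}
There are at most two gadgets per wire, so we use at most $2^{\beta+1}/\theta\le2^\beta$ tags.

In all these strings, a stretch outside the tags has length at most $\theta+1$ and does not contain $1^{\beta+1}$. Hence every node label contains a complete tag, which can be recognized from the label. We show that the label determines the node.

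If the tag belongs to a wire, it identifies the wire and the position on it. If it belongs to the filler $X$ of a butterfly, it tells us how the label is aligned with $X$. The alignment shows whether the node is in the butterfly, inside an outgoing wire, or inside an incoming wire. In the first case we read off $(a,b)$. In the second case the label contains the output $b$ and the bit $y$, which identify the wire, and the alignment gives the position. The third case is symmetric.

If the tag belongs to a ring, consider the maximal stretch around it on which the label agrees with the periodic string. If this is the whole label, the node is on the ring, where the labels are distinct. Otherwise it is a proper prefix (on the outgoing wire) or a proper suffix (on the incoming wire), and its length gives the position.

(2) For $K=1$, give each node its own letter. For $K\ge2$, again use the labels $aXb$. Now $X$ consists of $K-d$ new letters, and each of the $2d$ input and output bit positions of each butterfly has two letters of its own. A wire spells $uZv$, where $Z$ consists of $\Lambda-K$ new letters. Every interior node of the wire contains one of them.
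\end{proof}

\subsection{Simple Graphs}\label{sec:simple}

Fix $d$ with $2\le d\le\max(2,K)$ and a positive multiple $q$ of $2^d$. A \emph{bank} consists of $q/2^d$ disjoint butterflies $B_d$. An \emph{address} is a string in $\{0,1\}^d$ together with the index of one of these butterflies. All maps below preserve the index, so we omit it from the notation. We write $\rev a$ for the reverse of $a$.

A permutation $\pi$ of the addresses is \emph{routable} if the paths $P(a,\pi(a))$ are node-disjoint. These paths then cover all nodes, so in each switch they use either both straight edges or both crossed edges. Conversely, every such \emph{setting} of the switches gives a routable permutation. Let $\overline\pi$ be the permutation with the opposite setting in every switch. Its paths use exactly the edges that those of $\pi$ avoid.

Define $\pi^*$ by $\pi^*(\rev{\pi(a)})=\rev a$. The map $(a,b)\mapsto(\rev b,\rev a)$ reverses the edges of $B_d$, sends switches to switches, and preserves straightness. So if $\pi$ is routable, then $\pi^*$ is routable, and the two operations commute. It follows that
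\begin{equation}\label{eq:inv}
\pi\mapsto\overline{\pi^*}\quad\text{is an involution on the routable permutations.}
\end{equation}

\subparagraph{Encoding of a Coloring.}
Mark every node of the form $(xa,bx)$, where $x$ is a bit and $|b|$ is even. A bank has $\lfloor d/2\rfloor q/2\ge dq/6$ marked nodes. The node $(xa,bx)$ is entered through the switch $\langle xa,b\rangle$ and left through the switch $\langle a,bx\rangle$, and no two marked nodes share a switch. The \emph{color} of a marked node is the pair of settings of its two switches. Every assignment of the four colors arises from a routable permutation. Moreover, the path through a marked node shows its color, by whether it enters and leaves on straight or crossed edges.

Let $G_0$ have $n\le dq/6$ nodes, and identify them with distinct marked nodes. A \emph{conflict} is a pair of paths $P(a,b)$, $P(a',b')$, with $a\ne a'$ and $b\ne b'$, that together show the same color at two adjacent nodes of $G_0$. A routable permutation colors $G_0$ properly if and only if no two of its paths form a conflict. (If one path shows both nodes, pair it with any other path.) Let $\kappa\le q^4$ be the number of conflicts.

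\subparagraph{Construction of the dBG.}
There are $J=2\kappa+1$ \emph{phases} and banks $N_0,\dots,N_J$. In $N_0$ and $N_J$, we replace each $B_d$ by $B_{d-1}$. There, ``input $a$'' means input $a[2\dd d]$, and ``output $b$'' means output $b[1\dd d-1]$.

Each phase has $q+1$ \emph{slots}, one for each \emph{token}. The tokens are the $q$ addresses and a dummy $\bot$. We number all slots consecutively and create junctions $z_0,\dots,z_{J(q+1)}$. Phase $j$ has the following wires.
\begin{itemize}
\item If address $a$ has slot $s$, an \emph{entry wire} leads from $z_{s-1}$ to input $a$ of $N_{j-1}$, and an \emph{exit wire} leads from output $\rev a$ of $N_j$ to $z_s$.
\item For each address $b$, \emph{middle wire} $b$ leads from output $b$ of $N_{j-1}$ to input $\rev b$ of $N_j$.
\item If $\bot$ has slot $s$, the \emph{dummy wire} leads from $z_{s-1}$ to $z_s$.
\end{itemize}
For $i\in[\kappa]$, phase $2i-1$ \emph{tests} the $i$-th conflict, say $P(a,b)$, $P(a',b')$. In this phase, $a'$ has the first slot, $\bot$ the second to last, and $a$ the last. All other slots are assigned arbitrarily. We add four junctions $u_1,\dots,u_4$. We route middle wire $b$ through $u_1,u_4$, middle wire $b'$ through $u_2,u_3$, and the dummy wire through $u_1,u_2,u_3,u_4$. Each resulting piece is a wire of the circuit.

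We choose the lengths so that every route in phase $j$ from one $z$-junction to another has $18K$ edges. Such a route reaches an output of $N_{j-1}$ after $4K$ edges, the junction $u_i$ after $(4+2i)K$ edges, and an input of $N_j$ after $14K$ edges, whenever it visits them. Since $d\le2K$, all wires have length at least $2K$. The result is a circuit with $m=18KJ(q+1)=\Oh(q^5K)$ edges.

\subparagraph{Construction of the Interval Function.}
Slot $s$ consists of the time steps $[18K(s-1)+1,18Ks]$. The edge entering $z_s$ is available only at time $18Ks$. The edges of $N_j$ are available during phases $j$ and $j+1$, as far as these exist. The remaining edges are available during the phase of their wire, with the following exceptions in a testing phase.
\begin{center}
\begin{tabular}{ll}
\toprule
Wire & Available during the slots of\\
\midrule
$u_1\to u_4$ & all tokens except $a$\\
$u_1\to u_2$ and $u_3\to u_4$ & $\bot$ and $a$\\
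one of the two wires $u_2\to u_3$ (the \emph{restricted} one) & all tokens except $a$ and $a'$\\
\bottomrule
\end{tabular}
\end{center}
These are intervals by the order of the slots. The width is at most $36(q+1)K$.

\begin{lemma}\label{lem:test}
In a phase testing $P(a,b)$, $P(a',b')$, let distinct addresses $x$ and $x'$ arrive on middle wires $b$ and $b'$. The tokens $x,x',\bot$ can pass the junctions $u_i$ on disjoint available wires, with $\bot$ leaving on the dummy wire, if and only if $(x,x')\ne(a,a')$. Any such routing uses all five wires between these junctions, and $x$ and $x'$ leave on middle wires $b$ and $b'$, respectively.
\end{lemma}
\begin{proof}
Suppose that $x\ne a$. Then $x$ must take $u_1\to u_4$, so $\bot$ takes $u_1\to u_2$. Next, $\bot$ and $x'$ take the two wires to $u_3$, which is possible with $\bot$ on the restricted one. As $\bot$ must continue to $u_4$ and leave on the dummy wire, the other two tokens leave as claimed.

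Suppose that $x=a$. Then $x$ must take $u_1\to u_2$, so $\bot$ takes $u_1\to u_4$. The restricted wire is left to $x'$, which can use it if and only if $x'\ne a'$. At $u_3$, only $x$ may continue to $u_4$. Again all tokens leave as claimed.
\end{proof}

\begin{lemma}\label{lem:simple}
The instance has a solution if and only if $G_0$ is $4$-colorable.
\end{lemma}
\begin{proof}
We start with an observation on $N_0$ and $N_J$. Consider the route from input $a$ to output $b$ in one of them, including the wire before it and the wire after it. The first wire is determined by $a$, the $i$-th butterfly edge by $(a[i+1\dd d],b[1\dd i])$, and the last wire by $b$. This is a bijection between these wires and edges and the nodes of an ordinary bank, and it maps the route to the nodes of $P(a,b)$. So the routes of a permutation through $N_0$ or $N_J$ are edge-disjoint if and only if it is routable. In that case they use all edges there.

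Take a solution. It starts at $z_0$, which has no incoming edge. In slot $s$, it leads from $z_{s-1}$ to $z_s$, visits no other $z$-junction, and uses only wires of the current phase. Thus in phase $j$, token $a$ crosses $N_{j-1}$ from input $a$ to some output $\pi_j(a)$ and continues on the middle wire there. No wire is used twice, so $\pi_j$ is a permutation. The token stays on its middle wire, by Lemma~\ref{lem:test} in a testing phase. It therefore crosses $N_j$ from input $\rev{\pi_j(a)}$ to output $\rev a$. Hence phase $j$ uses the paths of $\pi_j^*$ in $N_j$.

By the observation, $\pi_1$ is routable. If $\pi_j$ is routable and $j<J$, then the edges of $N_j$ left for phase $j+1$ form the node-disjoint paths of $\overline{\pi_j^*}$. This forces $\pi_{j+1}=\overline{\pi_j^*}$. By~\eqref{eq:inv}, $\pi_j=\pi_1$ for all odd $j$. By Lemma~\ref{lem:test}, $\pi_1$ contains no conflict, so it colors $G_0$ properly.

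Conversely, let $\pi_1$ encode a proper coloring, put $\pi_{j+1}=\overline{\pi_j^*}$, and route the tokens as above. They pass every test by Lemma~\ref{lem:test}. Every wire and every bank edge is used exactly once, at a time when it is available.
\end{proof}

\subsection{Multigraphs}\label{sec:hardmulti}

Here we reduce from \emph{binary constraint satisfaction}. There are $h\ge2$ variables with domain $[0,D-1]$, and each pair of variables has a set of allowed pairs of values. Put
\[
M=3h^2D^2\qquad\text{and}\qquad f_i(a)=a+2Dia\quad(i\in[h]).
\]
Every assignment $(a_1,\dots,a_h)$ satisfies $\sum_if_i(a_i)\le M$. For $i\ne i'$, the sum $f_i(a)+f_{i'}(a')$ determines $(a,a')$, because division by $2D$ gives the remainder $a+a'$ and the quotient $ia+i'a'$.

\begin{lemma}\label{lem:csp}
There is a constant $C_1$ with the following property. If $K\ge C_1hM\log(hK)$, we can construct an equivalent $\diET$ instance in time polynomial in $K$. Its graph is a binary dBG of order $k$ and multiplicity $M$, and its width is at most $C_1hK$.
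\end{lemma}

\subparagraph{Construction of the dBG.}
A \emph{cell} is a chain consisting of a junction, a wire of length $2K$, a ring, another wire of length $2K$, and a junction. A \emph{filter} is a wire of length $4K$ between two junctions. The edges of these wires have two copies, and the edges of rings have $M$ copies.

Each cell and each filter will be visited twice. We maintain \emph{registers} $0,\dots,h$. To \emph{write} a register is to visit a new cell. To \emph{read} it is to visit its latest cell for the second time. The visits are grouped into \emph{operations}, each of which has a \emph{budget}.
\begin{itemize}
\item $\mathsf{Start}$ writes all registers. Its budget is $hM$.
\item $\mathsf{Test}(I,Y)$, where $|I|\in\{1,2\}$ and $Y\subseteq[0,|I|M]$, reads the registers in $I$, visits a new filter twice, and writes the registers in $I$. Its budget is $|I|M$.
\item $\mathsf{End}$ reads all registers. Its budget is $M$.
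\end{itemize}
The sequence begins with $\mathsf{Start}$ and finishes with $\mathsf{End}$. In between, for each pair $i<i'$ of variables, it performs
\[
\mathsf{Test}(\{0\},[0,M]),\qquad
\mathsf{Test}(\{j\},f_j([0,D-1]))\ \text{ for all }j\in[h],\qquad
\mathsf{Test}(\{i,i'\},Y_{ii'}),
\]
where $Y_{ii'}$ is the set of sums $f_i(a)+f_{i'}(a')$ over the allowed pairs $(a,a')$.

Each visit is preceded by a \emph{link}. This is a wire of length $2K$, with a single copy, from the end of the previously visited cell or filter to the beginning of the next one. The first link starts at a new junction.

Without the extra copies, this is a circuit with $\Oh(h^3K)$ edges, provided that rings have length at most $K$. Choose $\beta=\Oh(\log(hK))$ accordingly, and give the rings length $p=4\beta+8$. For large $C_1$ we have $phM\le K$, so Lemma~\ref{lem:embed}(1) applies.

\subparagraph{Construction of the Interval Function.}
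An operation with $r$ visits and budget $b$ receives $6Kr+pb$ consecutive time steps, in the order of the operations. The budgets sum to $M$ times the number of cells, so these ranges partition $[m]$.

Suppose that an operation starts at time $t$. The first edge of its first link has interval $\{t\}$. For $j\ge1$, the first edge of its $(j+1)$-th link has interval $[t+6Kj,\,t+6Kj+pb]$. The other link edges are available throughout their operation. The edges of a cell or filter are available from the start of the operation containing its first visit to the end of the operation containing its second visit.

We make one exception in the filter of $\mathsf{Test}(I,Y)$. Let $t_a$ be the time at which its $(a+1)$-th edge would first be used if the operation went around no ring. For each $a\in[0,|I|M]\setminus Y$, one copy of this edge gets the interval
\begin{equation}\label{eq:filter}
[\,t_a+pa+1,\ t_a+pa+6K-1\,].
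\end{equation}
Every cell is read within $\Oh(h)$ visits of being written. Every operation has $\Oh(h)$ visits and satisfies $pb\le K$. Hence the width is $\Oh(hK)$.

\begin{proof}[Proof of Lemma~\ref{lem:csp}]
The first edges of the links have disjoint intervals, in increasing order. A solution therefore makes the visits in the prescribed order. Each operation starts on time, so the number of rounds it makes on rings equals its budget. Call the number $y\in[0,M]$ of rounds in the second visit to a cell its \emph{value}. The first visit then makes $M-y$ rounds. The budget of $\mathsf{Test}(I,Y)$ thus says that the values written have the same sum $\sigma$ as the values read.

The $(a+1)$-th edge of the filter is used at the times $t_a+p\sigma$ and $t_a+p\sigma+6K$. If $\sigma=a$, neither lies in~\eqref{eq:filter}. If $\sigma>a$, the first does, and if $\sigma<a$, the second does, because $p|\sigma-a|\le K$. So the filter can be passed if and only if $\sigma\in Y$.

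In a solution, the tests on single registers ensure that each register $j\in[h]$ holds a value $f_j(a_j)$ before every test on a pair. A test on $\{i,i'\}$ preserves $f_i(a_i)+f_{i'}(a_{i'})$, which determines $a_i$ and $a_{i'}$. Hence all tests on pairs see the same assignment, and it satisfies every constraint.

Conversely, given a satisfying assignment, let register $j\in[h]$ always hold $f_j(a_j)$, and let register $0$ hold $M-\sum_jf_j(a_j)$. This meets every budget, passes every filter, and uses every edge once while it is available.
\end{proof}

Together, the two constructions cover the whole range of parameters.

\thmLower*
\begin{proof}
Let $\nu=\min(\mu,k)$, and let $C$ be sufficiently large.

Suppose that $\nu\le\rho^{10}$, so that $\Phi\le11\rho\min(k,\log\rho)$. Put $d=\min\{\max(2,K),\lfloor\log(\rho/72)\rfloor\}$, and let $q$ be the largest multiple of $2^d$ not exceeding $\rho/72$. Then $d\ge2$, $d\ge\frac12\min(k,\log\rho)$, and $q\ge\rho/144$. Hence $dq/6\ge\Phi/C\ge n$, and Lemma~\ref{lem:simple} gives an instance of width at most $36(q+1)K\le\rho K$. Its graph is a simple dBG by Lemma~\ref{lem:embed}(2). If $k\ge C\log\rho$, we can use Lemma~\ref{lem:embed}(1) instead, with $\beta=\Oh(\log\rho+\log K)$.

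Suppose that $\nu>\rho^{10}$, so that $Cn\le\Phi\le\rho\log(2\nu)$. Split the nodes of $G_0$ into $h=\lfloor\rho/C_1\rfloor$ groups of size $\lceil n/h\rceil$, adding isolated nodes if needed. Each group is a variable whose values are its assignments of four colors. A pair of values is allowed if it properly colors the union of the two groups. We have $h\le\nu^{0.1}$ and
\[
D=4^{\lceil n/h\rceil}\le4(2\nu)^{4C_1/C}\le\nu^{0.1}.
\]
Thus $M\le3\nu^{0.4}\le\mu$ and $hM\le3\sqrt k$. Since $k>C^{10}$, Lemma~\ref{lem:csp} applies. It gives a binary instance of width at most $\rho K$.
\end{proof}

\subparagraph{Consequences.}
Choose $\rho\ge C$, $k$, and $\mu$ as any efficiently computable functions of $n$ with $Cn\le\Phi=\Oh(n)$ and $\log k=o(n)$. The reduction then takes $2^{o(n)}$ time, so a $2^{o(\Phi)}m^{\Oh(1)}$-time algorithm for these parameters would refute ETH. Some restriction on $k$ is necessary, since $2^{\Oh(\Phi)}$ is polynomial in $k$ when $\Phi=\Oh(\log k)$.

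\corLower*
\begin{proof}
For (1), apply Theorem~\ref{thm:lower} with $\mu=1$, the least $\rho\ge C$ such that $\rho\log\rho\ge Cn$, and $k=\lceil C\log\rho\rceil$. Both $\rho\log\rho$ and $w$ are $\Oh(n)$, and $m$ is polynomial in $n$. For (2), finding a clique of size $h$ in a $D$-node graph is a binary constraint satisfaction problem whose allowed pairs are the edges. Apply Lemma~\ref{lem:csp} with $K$ polynomial in $hD$. The relative width is $\Oh(h)$.
\end{proof}

\section{FPT by Relative Width}\label{sec:fpt}

We now turn to the upper bound.

\thmMain*

By Lemma~\ref{lem:window}, the edges that matter at any one time lie on a short trail. We first study the graph formed by such a trail. The algorithm never computes the objects used in this analysis.

\subsection{The de Bruijn Graph of a Short Walk}\label{sec:structure}

Let $W$ be a walk in a dBG with $N$ edges, where $1\le N\le3\rho K$. Let $v_0,\dots,v_N$ be the nodes it visits and $T$ the string it spells. Let $\Gamma$ be the simple dBG formed by the $k$-mers of $T$. We write $n_e$ for the number of occurrences of the $k$-mer $e$ in $T$. For a node $v$, let $d_v$ be its out-degree in $\Gamma$, and let $n_v$ be the sum of $n_e$ over its outgoing edges. Put
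\[
\ell=\lceil K/200\rceil\qquad\text{and}\qquad R=1+3(N+K)/\ell=\Oh(\rho).
\]
A set of positions of $T$ that are pairwise more than $\ell/3$ apart has at most $R$ elements.

We call a string $X$ of length at least $\ell$ \emph{periodic} if its suffix of length $\ell$ has a period $p\le\ell/3$, and \emph{aperiodic} otherwise. For the least such $p$, the \emph{expected letter} after $X$ is $X[|X|+1-p]$. A \emph{break} is an edge that leaves a periodic node and does not append its expected letter. At most one edge of $\Gamma$ leaving a given periodic node is not a break.

\begin{lemma}\label{lem:period}
The following hold.
\begin{enumerate}
\item An aperiodic string occurs at most $R$ times in $T$.
\item An edge leaving a periodic node is a break if and only if its head is aperiodic. At most $R$ steps of $W$ are breaks.
\item If two distinct walks in $\Gamma$, each with at most $\ell/3$ edges, lead from $u$ to the same node, then $u$ is periodic.
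\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two occurrences at distance $p\le\ell/3$ would give the string period $p$.

(2) Appending the expected letter preserves the period. For the converse, suppose that $T[i-\ell\dd i-1]$ has least period $p\le\ell/3$. Suppose also that, for some $1\le j\le\ell/3$, the shifted substring $T[i-\ell+j\dd i-1+j]$ has a period $p'\le\ell/3$. Since $p+p'+j\le\ell$,
\[
T[i]=T[i-p']=T[i-p'-p]=T[i-p],
\]
so $T[i]$ is the expected letter. Hence the first $\lfloor\ell/3\rfloor\ge1$ nodes after a break are aperiodic, and breaks are more than $\ell/3$ steps apart.

(3) The last node determines the appended letters, so the two walks have different lengths $a<b$. This node starts with both $u[a+1\dd K]$ and $u[b+1\dd K]$. Thus $u[a+1\dd K]$ has period $b-a\le\ell/3$, and its length is at least $\ell$.
\end{proof}

We measure the branching at $v$ by $g(v)=\sum_en_e\log(n_v/n_e)$, summed over the edges $e$ leaving $v$. The next lemma adapts the charging scheme of~\cite{KK}.

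\begin{lemma}\label{lem:entropy}
We have
\[
\sum_{v\text{ aperiodic}}g(v)\le\frac{(N+K)\log R}{0.995\,K}
\qquad\text{and}\qquad
\sum_v\max(d_v-1,0)=\Oh(\rho\log2\rho).
\]
\end{lemma}
\begin{proof}
Let $\mathrm{occ}(X)$ be the number of occurrences of $X$ in $T$. Fix an aperiodic node $v$ and $j\in[\ell,K]$, and let $X$ be the suffix of $v$ of length $j$. The ratios $\mathrm{occ}(Xy)/\mathrm{occ}(X)$ sum to at most $1$ over the letters $y$. Gibbs' inequality gives
\[
g(v)\le\sum_{y:\,n_{vy}>0}n_{vy}\log\frac{\mathrm{occ}(X)}{\mathrm{occ}(Xy)}.
\]
Sum this over all aperiodic $v$ and all $K-\ell+1\ge0.995K$ values of $j$. On the right, each step of $W$ from an aperiodic node contributes, for each $j$, one term
\[
\log\frac{\mathrm{occ}(T[a\dd a+j-1])}{\mathrm{occ}(T[a\dd a+j])},
\]
where $a+j$ is the position of the appended letter. No pair $(a,j)$ arises twice, and every numerator is at most $R$ by Lemma~\ref{lem:period}(1). For fixed $a$, the occurrence counts are positive and do not increase with $j$. By telescoping, the terms with this $a$ sum to at most $\log R$. There are at most $N+K$ values of $a$, which proves the first bound.

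For the second bound, $d_v-1\le g(v)$ holds at every node, because all outgoing edges but one have $n_e\le n_v/2$. At a periodic node, $d_v-1$ is also at most the number of breaks leaving $v$. These numbers sum to at most $R$.
\end{proof}

Each node other than $v_N$ has a last edge by which $W$ leaves it. As in the proof of the BEST theorem~\cite{BEST}, these edges form a spanning tree $A$ of $\Gamma$ directed towards $v_N$: following such an edge leads to a node whose last visit is later. We cut $A$ into shallow pieces.

\begin{lemma}\label{lem:forest}
There are a spanning forest $F\subseteq A$ with $\Oh(\rho)$ trees and a set $Z$ of $\Oh(\rho)$ edges outside $F$ such that every edge of $\Gamma$ outside $F\cup Z$ joins two different trees.
\end{lemma}
\begin{proof}
If $\ell<3$, then $N=\Oh(\rho)$, and we put all edges into $Z$. Otherwise let $\delta=\lfloor\ell/3\rfloor$. Classify the edges of $A$ by the depth of their tail modulo $\delta$, and obtain $F$ by deleting a smallest class. This deletes at most $N/\delta=\Oh(\rho)$ edges and leaves trees of height less than $\delta$.

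Let $Z$ consist of the deleted edges and of the edges outside $A$ with a periodic tail. A node $v\ne v_N$ has $d_v-1$ outgoing edges outside $A$. By Lemma~\ref{lem:period}(2), there are thus at most $R+1$ edges of the second kind.

Suppose that an edge $uu'$ outside $A$ has both ends in the same tree. From $u$, we can reach the root of this tree directly or via $uu'$. Both walks have at most $\delta$ edges. By Lemma~\ref{lem:period}(3), $u$ is periodic, so $uu'\in Z$.
\end{proof}

For an edge set $S$, let the \emph{imbalance} $\partial S(u)$ be the number of edges of $S$ entering $u$ minus the number leaving $u$. Let $\mathbf 1_v$ be the indicator function of node $v$. The edge set of a trail from $s$ to $v$ has imbalance $\mathbf 1_v-\mathbf 1_s$.

We use the following case of Shearer's inequality~\cite{CGFS}. Let $\mathcal F$ be a family of subsets of a finite set $Y$, and let each element of $Y$ lie in two of the sets $Y_1,\dots,Y_r\subseteq Y$. Then
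\begin{equation}\label{eq:shearer}
|\mathcal F|^2\le\prod_{i=1}^r\bigl|\{S\cap Y_i:S\in\mathcal F\}\bigr|.
\end{equation}

\begin{lemma}\label{lem:flows}
Let $W$ be a trail in a simple dBG, with $N\le2\rho K$. Fix an integer $a$ and an integer function $\gamma$ on the nodes of $\Gamma$. There are at most $2^{\Oh(\rho)}\rho^{0.797\rho}$ edge sets $S$ of $\Gamma$ such that $|S|=a$ and $\partial S=\gamma+\mathbf 1_v$ for some node $v$ of $\Gamma$.
\end{lemma}
\begin{proof}
Take $F$ and $Z$ from Lemma~\ref{lem:forest}. Here $\Gamma$ consists of the edges of $W$, so every node other than $v_0$ and $v_N$ has equal in- and out-degree.

\emph{Removing the dependence on $v$.} Call a node \emph{plain} if it differs from $v_0$ and $v_N$ and all its edges are in $F$. A plain node has in- and out-degree one. Partition the nodes into \emph{segments}: the maximal paths of plain nodes, and the other nodes as singletons. By Lemmas~\ref{lem:entropy} and~\ref{lem:forest}, $\Oh(\rho^2)$ edges lie outside $F$, so $\Oh(\rho^2)$ nodes are not plain. Each segment of plain nodes is entered by the $F$-edge leaving one of them. Hence there are $\Oh(\rho^2)$ segments, and we may fix the one containing $v$.

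Contract all segments, and let $S'$ be what remains of $S$. The imbalance of $S'$ is now fixed. Given $S'$ and $v$, the imbalances determine $S$ along each segment, edge by edge. In this calculation, moving $v$ one step forward in its segment raises the total by one. So $S'$ and the condition $|S|=a$ determine $S$, and it suffices to count the sets $S'$. The contraction preserves the properties of $F$ and $Z$, and each contracted path becomes a node of out-degree one.

\emph{Counting in one tree.} Put $b(d)=\binom{2d-1}{d}$ for $d\ge1$, and $b(0)=1$. Process a tree from the root outwards, deciding at each node $u$ which incident edges belong to $S'$. If $u$ is not the root, then $u\ne v_N$, and the edge to its parent is already decided. At most $2d_u-1$ edge ends remain. Among them, the imbalance fixes the number of chosen incoming ends plus the number of unchosen outgoing ends. This leaves at most $b(d_u)$ choices. The root has at most $2d_u+1$ edge ends, and hence at most $4b(d_u)$ choices. So the edges incident with the tree admit at most $4\prod_ub(d_u)$ patterns, where $u$ ranges over the tree.

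\emph{Combining the trees.} Fix $S'\cap Z$, in one of $2^{\Oh(\rho)}$ ways. Let $Y$ be the set of edges outside $F\cup Z$. Then $S'\cap Y$ determines $S'$, since the imbalances determine the edges of a forest from the leaves inwards. Each edge of $Y$ is incident with exactly two trees. By~\eqref{eq:shearer}, the total number of sets is at most
\[
2^{\Oh(\rho)}\prod_ub(d_u)^{1/2}.
\]
Since $b(d)\le4^{d-1}$ for $d\ge1$, the periodic nodes contribute a factor of at most $2^R$. For the other nodes we use $\log b(d)\le\frac{\log3}{2}\,d\log d$. This holds for $d\le3$, where $b(d)=1,3,10$, and it follows from $b(d)\le4^{d-1}$ for $d\ge4$. All $n_e$ equal one, so $g(u)=d_u\log d_u$. By Lemma~\ref{lem:entropy}, the logarithm of the number of sets is at most
\[
\Oh(\rho)+\frac{\log3}{4}\cdot\frac{(2\rho+1)\log R}{0.995}\le\Oh(\rho)+0.797\,\rho\log\rho.\qedhere
\]
\end{proof}

One more bound lets the algorithm advance many time steps at once.

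\begin{lemma}\label{lem:short}
For each node $u$ and each $j\le\lceil k/2\rceil$, at most $2R^2+1$ trails in $\Gamma$ start at $u$ and have $j$ edges. In particular, $d_u\le2R^2+1$.
\end{lemma}
\begin{proof}
Let $j\ge1$. The last edge determines the trail, and its label starts with the suffix of $u$ of length $k-j\ge\ell$. If $u$ is aperiodic, there are at most $R$ such labels by Lemma~\ref{lem:period}(1).

Let $u$ be periodic. Until it takes a break, a trail from $u$ stays on periodic nodes and has no choice. So at most one trail has no break. For the others, there are at most $R$ choices for the first break $e$. Before $e$, the trail leaves the tail of $e$ at most once, since only one edge there is not a break. This gives at most two choices for the part before $e$. The head of $e$ is aperiodic, so there are at most $R$ choices for the rest.
\end{proof}

\subsection{The Algorithm}

Fix a start node $s$. A \emph{prefix} of length $t$ is a trail $e_1\dots e_t$ from $s$ that has $i\in c(e_i)$ for all $i\in[t]$ and contains every edge $e$ with $\max c(e)\le t$. Every initial part of a prefix is a prefix, and the prefixes of length $m$ are the solutions starting at $s$. Let $L=\min(w,\lceil k/2\rceil)$. The \emph{checkpoints} are $m$ and the multiples of $L$ in $[0,m]$. We build a layered graph $H$.

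\subparagraph{The Nodes of $H$.}
There is a node $(t,S)$ for each checkpoint $t$ and each edge set $S$ of a prefix of length $t$. The set $S$ determines the last node of the prefix through its imbalance. It contains $S_t=\{e:\max c(e)<t\}$, and its other edges lie in $E(t)$. We store it as a bit vector indexed by $E(t)$, together with the last node.

\subparagraph{The Edges of $H$.}
Let $t<t'$ be consecutive checkpoints. Whether a trail with $t'-t$ edges extends a prefix of length $t$ to a prefix of length $t'$ depends only on the edge set $S$ of the shorter prefix. For each such extension, we add an edge from $(t,S)$ to the resulting node $(t',S')$. Parallel edges are kept. The paths from $(0,\emptyset)$ to $(m,E)$ then correspond bijectively to the solutions starting at $s$.

\begin{lemma}\label{lem:size}
If the instance has a solution, starting at any node, then $H$ can be built in $m\cdot2^{\Oh(\rho)}\rho^{0.797\rho}$ time.
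\end{lemma}
\begin{proof}
Let $t\ge1$. By Lemma~\ref{lem:window}, $E(t)$ lies on a trail with fewer than $2w\le2\rho K$ edges. Let $S$ be the edge set of a prefix of length $t$ that ends at $v$. Its last edge is in $E(t)$, so $v$ is on this trail. The set $S\cap E(t)=S\setminus S_t$ has size $t-|S_t|$ and imbalance $\mathbf 1_v-\mathbf 1_s-\partial S_t$. By Lemma~\ref{lem:flows}, each layer has at most $2^{\Oh(\rho)}\rho^{0.797\rho}$ nodes.

To pass from layer $t$ to layer $t'$, we build adjacency lists for $E([t+1,t'])$. Since $w/L\le2\rho$, each edge takes part in $\Oh(\rho)$ such steps, and all lists take $\Oh(m\rho)$ time in total. From each node $(t,S)$, we explore the trails of unused available edges by depth-first search, up to depth $t'-t$.

By Lemma~\ref{lem:window}, $E([t+1,t'])$ lies on a trail with at most $3w$ edges. By Lemma~\ref{lem:short}, the search thus meets $\Oh(\rho^2)$ trails at each depth and scans $\Oh(\rho^2)$ edges for each. At full depth, we check that all edges with $\max c(e)\le t'$ are used and write the new bit vector, in $\Oh(w)$ time per trail. Radix sort merges equal vectors. This is $\Oh(\rho^4w)$ time per node of $H$, and there are $\Oh(\rho m/w)$ layers.
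\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some node has more outgoing than incoming edges, every Eulerian trail starts there. Otherwise every Eulerian trail is closed. In that case we try as $s$ each node with an outgoing edge in $E(1)$ and an incoming edge in $E(m)$. For each start node, we build $H$ and check whether it contains $(m,E)$.

We bound the number of start nodes in the closed case, assuming that a solution $e_1\dots e_m$ exists. By Lemma~\ref{lem:window}, each of them is the tail of some $e_i$ with $i\le w$ and the head of some $e_j$ with $j>m-w$. So there are at most $w$ of them. If $m<2w$, the total time is therefore $w^2\cdot2^{\Oh(\rho)}\rho^{0.797\rho}$.

If $m\ge2w$, consider the trail $W=e_{m-w+1}\dots e_me_1\dots e_w$. Unless $j=m$, the start node has the two distinct outgoing edges $e_i$ and $e_{j+1}$ on $W$. By Lemma~\ref{lem:entropy}, there are then only $\Oh(\rho^2)$ start nodes, and the total time is $m\cdot2^{\Oh(\rho)}\rho^{0.797\rho}$.

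As $2^{\Oh(\rho)}\rho^{0.797\rho}=\Oh(\rho^{0.8\rho})$, the claimed bound holds on all \textsf{YES}-instances, with an absolute constant. If the algorithm exceeds this bound, we stop it and answer \textsf{NO}.
\end{proof}

\section{Counting Min-Cost Eulerian Trails}\label{sec:count}

The privacy application asks how many reconstructions remain when positions are approximately known~\cite{Privacy,BKPSV}. Since $H$ represents every solution exactly once, the extensions given in~\cite{BKPSV} carry over with the new running time.

\begin{corollary}\label{cor:count}
For a $\dicET$ instance on a simple dBG, we can find a min-cost solution and count the min-cost solutions within the time bound of Theorem~\ref{thm:main}. We can list them in additional time linear in the output.
\end{corollary}
\begin{proof}
Store with each edge of $H$ its extension and the cost of that extension. One pass through the layers gives, for each node, the minimum cost of a path from $(0,\emptyset)$ and the number of paths attaining it. We combine the results over the start nodes. To list the solutions, we search backwards from $(m,E)$ along the edges that attain these minima.
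\end{proof}

\section{Extensions to Multigraphs}\label{sec:multi}

In a multigraph, a trail must also choose among copies. We use the exchange rule of Bals et al.~\cite{BKPSV}. Order the copies of each $k$-mer by $\max c(e)$, breaking ties in a fixed way. A copy $e$ is \emph{released} at time $\min c(e)$. A prefix is \emph{greedy} if each step takes the first copy of its $k$-mer that is released and unused.

Every string spelled by a solution is spelled by exactly one greedy solution. Indeed, suppose that the rule is first violated at time $t$, where $e$ is used although the rule prescribes a copy $e'$ that is used at time $t'>t$. Then $t'\le\max c(e')\le\max c(e)$. Both copies are thus available at both times, and we can swap them and repeat.

\thmMulti*
\begin{proof}
We try each tail of an edge in $E(1)$ as the start node $s$. For $t=1,\dots,m$, we compute the edge sets $S$ of the greedy prefixes of length $t$, stored as in Section~\ref{sec:fpt}. The greedy extensions of a prefix depend only on $S$. As before, it suffices to bound the time on \textsf{YES}-instances. There are then at most $w$ start nodes, and each set takes $w^{\Oh(1)}$ time. Since $|E(t)|<2w$, there are $2^{\Oh(\rho k)}$ sets for each $t$. With $\nu=\min(\mu,k)$, it remains to show that there are also at most $w^{\Oh(1)}(\rho+\nu)^{\Oh(\rho)}$ of them.

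\emph{What determines $S$.} Let $t_0=\max(0,t-w)$. We claim that $S$ is determined by
\begin{enumerate}
\item the number of copies of each $k$-mer in $S\cap E(t)$, and
\item the sequence of $k$-mers used at the times $t_0+1,\dots,t$.
\end{enumerate}
Together with the fixed set $S_t$, these data give the number of uses of each $k$-mer up to time $t_0$. Call a copy \emph{old} if $\max c(e)\le t$, and \emph{new} otherwise. All old copies are in $S$, and they precede the new ones in our order. New copies are released after $t_0$, so all uses up to $t_0$ are of old copies. A later step takes an old copy exactly when more old copies of its $k$-mer have been released than used. Otherwise it takes the first new copy that is released and unused. By induction over the steps, the data determine which new copies are used. This proves the claim.

\emph{Counting the data.} By Lemma~\ref{lem:window}, $E([t_0+1,t])$ lies on a trail $W$ with $N\le3w$ edges. We use the notation of Section~\ref{sec:structure} for $W$, and put
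\[
\Pi_v=\frac{n_v!}{\prod_{e\text{ leaving }v}n_e!}\qquad\text{and}\qquad\Pi=\prod_v\Pi_v.
\]
The entropy bound for multinomial coefficients gives $\Pi_v\le2^{g(v)}$. Every edge has $n_e\le\min(\mu,3w)\le3\rho\nu$. If $W$ leaves a periodic node $v$ by a break $r$ times, then $\Pi_v\le n_v^{\,r}\le(3\rho\nu+R)^r$. By Lemmas~\ref{lem:period} and~\ref{lem:entropy},
\[
\Pi\le2^{\Oh(\rho\log2\rho)}\,(3\rho\nu+R)^R=(\rho+\nu)^{\Oh(\rho)}.
\]

The sequence in (2) is a walk of known length in $\Gamma$ that uses each edge $e$ at most $n_e$ times. At each node $v$, extend the list of edges by which it leaves $v$ to an ordering of all $n_v$ outgoing occurrences. These orderings and the first node determine the walk. So there are at most $(N+1)\Pi$ sequences.

The numbers in (1) form a vector $x$ with $0\le x_e\le n_e$. Its imbalance is fixed once we choose the last node of the prefix, in at most $N+1$ ways. The vector is then determined by its values outside the spanning tree $A$. For any edge $e_0$ leaving $v$, the product of $n_e+1$ over the other edges leaving $v$ is at most $\Pi_v$. To see this, start with the $n_{e_0}\ge1$ occurrences of $e_0$ and insert those of each further edge $e$, in at least $n_e+1$ ways. Allowing one more factor of $N+1$ at the root $v_N$, there are at most $(N+1)^2\Pi$ vectors.

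Hence there are at most $(N+1)^3\Pi^2$ sets $S$, as required.
\end{proof}

Suppose that any two copies of a $k$-mer have the same cost whenever both are available. Then the swap above preserves the cost. The same dynamic program therefore finds a min-cost solution and counts the strings spelled by min-cost solutions. This assumption cannot be dropped unless $\mathsf{P}=\mathsf{NP}$.

\begin{proposition}\label{prop:costs}
On binary de Bruijn multigraphs with $\rho\le17$ and costs in $\{0,1\}$, it is $\mathsf{NP}$-hard to decide whether a $\dicET$ instance has a solution of cost zero.
\end{proposition}
\begin{proof}
Take a CNF formula with $n$ variables and $r$ clauses, and let $K$ be the maximum of $r$ and a large constant. The circuit has junctions $u$ and $u'$, a \emph{main wire} of length $2K$ from $u$ to $u'$, and two \emph{return wires} from $u'$ to $u$, of lengths $2K$ and $2K+1$. Lemma~\ref{lem:embed}(1) applies.

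There are $n+1$ phases of $8K+1$ time steps each. Each edge of a return wire has one copy per phase, available during that phase. Reserve one edge of the main wire, other than the first, for each clause. Every other edge of the main wire has two copies per phase, available during that phase, except that one copy of the first edge in the first phase is available only at time $1$. All these copies cost zero.

A solution starts at $u$ and has to finish both return wires in each phase. So each phase consists of two \emph{laps}, each made of the main wire and one return wire. For $j\in[n]$, the order of the return wires in phase $j$ encodes the value of variable $j$. The time at which the second lap uses any given edge of the main wire reveals this value.

The edge of a clause has copies $a_1,\dots,a_n$ and $b_0,\dots,b_{n+1}$. Those with index $j$ are available during phases $j$ and $j+1$, as far as these exist. Thus $w\le16K+2\le17K$. Every $a_j$ costs zero. Every $b_j$ costs zero in a first lap. In addition, $b_{j-1}$ costs zero in the second lap of phase $j\in[n]$ if the value of variable $j$ satisfies the clause. All other costs are one.

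If the clause is not satisfied, cost zero would require placing the $n+2$ copies $b_j$ in the $n+1$ first laps, which is impossible. If variable $j$ satisfies it, we use $(b_{i-1},a_i)$ in the two laps of each phase $i<j$, then $(b_j,b_{j-1})$ in phase $j$, and $(b_i,a_{i-1})$ in each phase $i>j$. This costs zero. Hence a solution of cost zero exists if and only if the formula is satisfiable.
\end{proof}

\end{document}
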